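\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[left=3cm,right=3cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\A}{\mathbf{A}}
\newcommand{\G}{\mathbf{G}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ul}{\underline}
\newcommand{\cl}[1]{\overline{\{#1\}}}
\newcommand{\bcube}{{\overline{\square}}}
\newcommand{\lSm}{\mathbf{lSm}}
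\newcommand{\elSm}{\widetilde{\mathbf{lSm}}}
\newcommand{\lDA}{\mathbf{logDA}^{\mathrm{eff}}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\sNis}{\mathrm{sNis}}
\newcommand{\dNis}{\mathrm{dNis}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\ket}{\mathrm{k\acute{e}t}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\hofib}{hofib}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{constr}[lemma]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
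\numberwithin{equation}{section}

\begin{document}

\title[Connectivity over a logarithmic base]{Optimal connectivity for logarithmic motives over a logarithmic base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Binda and Merici proved that, over a perfect field, $(\P^1,\infty)$-localization preserves the connectivity of complexes of dividing Nisnevich sheaves. We determine what happens over an arbitrary finite-dimensional Noetherian fs log scheme $S$. The localization lowers connectivity by at most the largest dimension $\delta(S)$ of a log blow-up of an open subscheme of $S$. With integral or rational coefficients this bound is optimal for every $S$. Consequently the standard $t$-structure restricts to $\lDA(S,\Z)$ if and only if $\delta(S)=0$. This includes all fields and the standard log point in every characteristic, and over these bases we also prove purity for the homology sheaves.
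\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Morel's connectivity theorem \cite{Mor} says that over a field, $\A^1$-localization creates no homology sheaves in negative degrees. This is why the standard $t$-structure on sheaves restricts to motivic categories. Ayoub \cite{Ay06} showed that the theorem fails over general bases. What remains true is a shifted statement: over a scheme of dimension $d$, at most $d$ degrees are lost. This was proved under hypotheses on the base by Schmidt--Strunk \cite{SS} and Deshmukh--Hogadi--Kulkarni--Yadav \cite{DHKY}, and for all Noetherian schemes by Druzhinin \cite{Dru}. Bouis and Kundu \cite{BK} extended it to spaces and to non-Noetherian schemes.

In the logarithmic theory of Binda, Park and {\O}stv{\ae}r \cite{BPO}, one works with log smooth log schemes, the dividing Nisnevich topology $\dNis$, and the interval $\bcube=(\P^1,\infty)$. Let $\D(S)$ be the derived category of $\dNis$-sheaves of $\Lambda$-modules on the category $\lSm(S)$ of log smooth $S$-schemes, and let
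\[
L\colon \D(S)\to\lDA(S,\Lambda)\subseteq \D(S)
\]
be the $\bcube$-localization. A complex is \emph{locally $n$-connected} if its homology sheaves vanish in degrees $\le n$. Binda and Merici \cite[Theorem 1.1]{BM} proved that $L$ preserves this property when $S$ is the spectrum of a perfect field with trivial log structure. Their proof builds on Ayoub's study of $\P^1$-localization \cite{Ay21}, for which see also \cite{Mai}.

The category $\lDA(S,\Lambda)$ is defined over any Noetherian fs log scheme, and bases with non-trivial log structure are those that occur in the study of degenerations. For instance, the special fibre of a semistable family is log smooth over the standard log point. We know of no earlier connectivity result over such bases. The goal of this paper is to compute the loss of connectivity over all of them.

For $s\in S$ let $r(s)$ be the rank of $\cM^{\gp}_{S,s}/\cO_{S,s}^\times$, and put
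\[
\delta(S)=\max_{s\in S}\Bigl(\dim\cl{s}+\max\{r(s)-1,0\}\Bigr).
\]
This is the largest Krull dimension of a log blow-up of an open subscheme of $S$ (Lemma \ref{lem:delta}).

\begin{thm}[see Theorem \ref{thm:conn}]\label{thm:A}
Let $S$ be a Noetherian fs log scheme of finite Krull dimension and $\Lambda$ a commutative ring. If $C\in\D(S)$ is locally $n$-connected, then $LC$ is locally $(n-\delta(S))$-connected.
\end{thm}

There is no hypothesis on the singularities or on the residue fields of $S$. Our second result says that the shift cannot be reduced for any $S$.

\begin{thm}[see Theorem \ref{thm:sharp}]\label{thm:B}
Suppose that $d=\delta(S)\ge1$ and $\Lambda\otimes\Q\neq0$. Then there is $X\in\lSm(S)$ such that $L\Lambda(X)$ has a non-zero homology sheaf in degree $-d$.
\end{thm}

If $S$ is log regular or has trivial log structure, then $\delta(S)=\dim S$. In general the Krull dimension is not a valid bound: a log point of rank $r\ge1$ has dimension zero and loses exactly $r-1$ degrees. Nothing is lost over the standard log point.

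\begin{cor}[see Theorem \ref{thm:tstr}]
The standard $t$-structure restricts to $\lDA(S,\Z)$ if and only if $S$ is Artinian and $r(s)\le1$ for all $s\in S$. In that case it restricts to $\lDA(S,\Lambda)$ for every $\Lambda$, and its heart is the category of strictly $\bcube$-invariant sheaves.
\end{cor}

Over the same bases we extend the purity theorem \cite[Theorem 5.10]{BM}.

\begin{thm}[see Theorem \ref{thm:purity}]
Suppose that $\delta(S)=0$, and let $F$ be a strictly $\bcube$-invariant sheaf. For every $X\in\lSm(S)$ and every dense open $U\subseteq X$, the restriction $F(X)\to F(U)$ is injective.
\end{thm}

As in \cite{BM}, the proof of Theorem \ref{thm:A} starts from Ayoub's notion of a preconnected complex. In the earlier works one then restricts to the generic point, or to the generic point of a fibre. Over a log base the fibres are reducible and non-reduced, and they acquire new components under log blow-ups. We therefore proceed in two steps. A presentation lemma and the effacement argument of \cite{CTHK} allow us to pass to the generic point of a log stratum of a fibre (Theorem \ref{thm:strata}). We then take the limit over all log blow-ups and filter the resulting local scheme by the convex subgroups of its value group. The contribution of each layer comes from a product of log curves over a base of dimension at most $\delta(S)$, and such products are easy to control.

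For Theorem \ref{thm:B} we use the product of an elliptic curve that degenerates to $\G_m$ with an elliptic curve $A$ of good reduction. On the special fibre, localization creates transfers of symbols in $\G_m\otimes A$. On the generic fibre it does not, because an abelian variety contains no rational curve. This costs one degree. Removing the faces of a small $(d-1)$-dimensional cube in the base costs the other $d-1$.

We do not address optimality for torsion coefficients. Our theorems concern the dividing topology, which is the one that defines $\lDA$. For the strict Nisnevich topology, which is also considered in \cite{BM}, see Remark \ref{rem:strict}.

\subsection*{Notations and recollections on log geometry}
We refer to \cite{Ogus} and \cite[Appendix A]{BPO}. Apart from certain limits in \S\ref{ssec:vanishing}, log schemes are fs, separated, Noetherian and of finite Krull dimension, with Zariski log structures. Fibre products are taken among fs log schemes, and log smooth morphisms are of finite type.

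For $x\in X$ we write $\kappa(x)$ for the residue field and $X^h_x$ for the henselization, and we put
\[
P_x=\cM_{X,x}/\cO_{X,x}^\times,\qquad \Gamma_x=P_x^{\gp},\qquad r(x)=\rk\Gamma_x .
\]
A bar denotes the image in $\Gamma_x$. A section of $\cM_{X,x}\to P_x$ gives a chart near $x$, called \emph{neat}. The \emph{stratum} of $X$ at $x$ is the closed subscheme defined near $x$ by $P_x\setminus\{0\}$. Given a chart $P$ of $X$ and a map of monoids $P\to Q$, we put $X[Q]=X\times_{\A_P}\A_Q$, where $\A_P=\Spec\Z[P]$ has its canonical log structure. We view $\A_\N=(\A^1,0)$ as an open subscheme of $\bcube$ by inverting the coordinate. Its complement is a section with trivial log structure.

\section{Preliminaries on logarithmic motives}

\subsection{The dimension of a log scheme}
We use the following standard facts.
\begin{enumerate}
\item[(L1)] Suppose that $X$ has a chart $P$ with $P^{\gp}$ torsion free. Every log modification of $X$ is dominated by the log blow-up attached to a regular subdivision of the dual cone of $P$. If $P=\N^r$, it is dominated by a sequence of star subdivisions along two-dimensional cones \cite[pp.~39--40]{Oda}. If $Q$ is fs and $P\subseteq Q\subseteq P^{\gp}$, then $X[Q]$ is open in the log blow-up of an ideal of $P$.
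\item[(L2)] Let $Y\to X$ be log smooth of relative dimension $n$, and let $y\mapsto x$. Then $\trdeg(\kappa(y)/\kappa(x))+r(y)\le r(x)+n$. If $n=0$ and $\Gamma_x\to\Gamma_y$ is injective, then its cokernel is finite of order invertible in $\kappa(y)$, and the stratum of $Y$ at $y$ is \'etale over the stratum of $X$ at $x$.
\end{enumerate}
The second one follows from Kato's chart criterion for log smoothness.

\begin{defn}
For $x\in X$ we put $h(x)=\delta(\Spec\cO_{X,x})$.
\end{defn}

\begin{lemma}\label{lem:delta}
\begin{enumerate}
\item[(i)] We have $h(x)+\dim\cl{x}\le\delta(X)$. The function $h$ increases strictly under specialization, and it is unchanged by strict \'etale maps and by henselization.
\item[(ii)] If $Y\to X$ is log smooth of relative dimension $n$, then $\delta(Y)\le\delta(X)+n$.
\item[(iii)] $\delta(X)$ is the largest dimension of a log blow-up of an open subscheme of $X$.
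\end{enumerate}
\end{lemma}

\begin{proof}
(i) For a generization $y$ of $x$ we have $\dim\cO_{\cl{y},x}+\dim\cl{x}\le\dim\cl{y}$. This gives the inequality, and the inequality applied to local schemes gives the monotonicity. The last assertion holds because the maps in question are strict and flat with zero-dimensional fibres.

(ii) If $y\mapsto x$, then $\dim\cl{y}\le\dim\cl{x}+\trdeg(\kappa(y)/\kappa(x))$. Combine this with (L2), noting that $r(x)\ge1$ implies $r(y)\ge1$.

(iii) One inequality follows from (ii). For the other, let $x$ realize the maximum defining $\delta(X)$. We may assume $r(x)\ge2$. After shrinking $X$ around the end of a longest chain in $\cl{x}$, we may assume that $X$ has a chart. Choose a projective subdivision having a ray in the relative interior of the face corresponding to $x$. The fibre over $x$ of the resulting log blow-up has a component of dimension $r(x)-1$. Its closure is proper over $\cl{x}$, so it has dimension $\dim\cl{x}+r(x)-1$ by \cite[Tag 02JX]{Stacks}.
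\end{proof}

\subsection{Cohomology and localization}
From now on we grade cohomologically. For a complex of presheaves $C$ on $\lSm(S)$, we write $\cH^i(C)$ for its $\dNis$-cohomology sheaves. Thus $C$ is locally $n$-connected if $\cH^i(C)=0$ for $i\ge-n$. We write $H^i(X,C)$ for $\dNis$-hypercohomology, and $H^i_Z(X,C)$ for the version with supports in a closed subset $Z$. By \cite[Theorem 5.1.2]{BPO},
\begin{equation}\label{eq:colim}
H^i(X,C)=\varinjlim_{X'\to X}H^i_{\sNis}(X',C),
\end{equation}
where $X'$ runs over the log modifications of $X$. This is stated there for bounded below complexes. It extends to all complexes because $\dim X'\le\delta(X)$ bounds the cohomological dimension.

If $\cX$ is the limit of a cofiltered system in $\lSm(S)$ with affine transition maps, we define $C(\cX)$ and $H^i(\cX,C)$ as the corresponding colimits. We write $\elSm(S)$ for the Noetherian limits of such systems with strict \'etale transition maps.

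An object $C\in\D(S)$ is \emph{local} if $H^i(X,C)\to H^i(X\times\bcube,C)$ is bijective for all $X$ and $i$. The local objects form $\lDA(S,\Lambda)$, and a sheaf is \emph{strictly $\bcube$-invariant} if it is local. Let $\Lambda(\bcube)^{\mathrm{red}}$ be the kernel of $\Lambda(\bcube_S)\to\Lambda$, let $C_{\dNis}$ be a functorial $\dNis$-fibrant replacement, and put
\begin{equation}\label{eq:Phi}
\Phi(C)=\Cone\bigl(\Lambda(\bcube)^{\mathrm{red}}\otimes\uHom(\Lambda(\bcube)^{\mathrm{red}},C_{\dNis})\to C_{\dNis}\bigr).
\end{equation}
Then $\varinjlim_j\Phi^{\circ j}(C)$ is a fibrant model of $LC$. This construction is due to Ayoub \cite{Ay21}; for our base $S$ it is \cite[Theorem 2.14]{BM}.

\section{The connectivity theorem}

In this section we reduce the following theorem to a local vanishing statement, Theorem \ref{thm:vanishing}, which is proved in the next section.

\begin{thm}\label{thm:conn}
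Let $C\in\D(S)$ satisfy $\cH^i(C)=0$ for $i>0$. Then $\cH^i(LC)=0$ for $i>\delta(S)$.
\end{thm}

The next definition is Ayoub's \cite[\S4]{Ay21}, with $\delta$ in place of the Krull dimension.

\begin{defn}
A complex of presheaves $C$ is \emph{preconnected} if $H^i(C(X))=0$ for all henselian local $X\in\elSm(S)$ and all $i>\delta(X)$. An object of $\D(S)$ is preconnected if its $\dNis$-fibrant models are.
\end{defn}

\begin{prop}\label{prop:pre}
Let $C$ be a preconnected complex of presheaves and let $X\in\elSm(S)$.
\begin{enumerate}
\item[(i)] $H^i_Z(X,C)=0$ for every closed $Z\subseteq X$ and every $i>\delta(X)$. In particular $C_{\dNis}$ is preconnected.
\item[(ii)] Every class in $H^i(X,C)$ vanishes on an open subscheme that contains all points $x$ with $h(x)<i$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By \eqref{eq:colim} and Lemma \ref{lem:delta}(ii), it suffices to prove the vanishing for strict Nisnevich cohomology. Let $\cF$ be the $b$-th cohomology sheaf of $C$ on the small Nisnevich site of $\ul X$. Its stalks vanish at all points with $h<b$.

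We claim that $H^a_x(X_{\Nis},\cF)=0$ for $a>h(x)-b$, and argue by induction on $h(x)$. We may replace $X$ by $X^h_x$. If $h(x)<b$, then $\cF=0$. If $h(x)=b$, then $\cF$ is supported at $x$, and the claim follows. If $h(x)>b$, then $a\ge2$ and the group is $H^{a-1}_{\Nis}(X\setminus\{x\},\cF)$. This vanishes by the induction hypothesis and the coniveau spectral sequence.

The same spectral sequence now gives $H^a_Z(X_{\Nis},\cF)=0$ for $a+b>\delta(X)$. We conclude by the hypercohomology spectral sequence.

(ii) Let $Z$ be a minimal closed subset such that the class lifts to $H^i_Z(X,C)$, and let $z$ be a generic point of $Z$. If $h(z)<i$, then $H^i_z(\Spec\cO_{X,z},C)=0$ by (i), so the lift comes from a smaller closed subset. Hence $h\ge i$ at the generic points of $Z$, and therefore on all of $Z$.
\end{proof}

\begin{prop}\label{prop:Lpre}
If $C$ is preconnected, then so is $LC$.
\end{prop}

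\begin{proof}
By Proposition \ref{prop:pre} and Lemma \ref{lem:delta}(ii), the complex $C_{\dNis}(X\times\bcube)$ has no cohomology in degrees above $\delta(X)+1$. The presheaf $\Lambda(\bcube)^{\mathrm{red}}$ takes values in free modules. So the cone \eqref{eq:Phi} has no cohomology on $X$ in degrees above $\delta(X)$. Now iterate and pass to the colimit.
\end{proof}

A priori, taking a product with a curve costs one degree. For the curves that we shall need, it costs nothing.

\begin{lemma}\label{lem:curve}
Let $N$ be an open subscheme of a log modification $B$ of $V\times\bcube$, and let $C\in\D(V)$ be local and preconnected. Then the complex $C^N\colon X\mapsto R\Gamma(X\times_VN,C)$ is local and preconnected.
\end{lemma}

\begin{proof}
Locality is clear. For $X\in\elSm(V)$, let $Z$ be the complement of $X\times_VN$ in $X\times_VB$. Since $H^i(X\times_VB,C)=H^i(X,C)$, there is an exact sequence
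\[
H^i(X,C)\to H^i(X\times_VN,C)\to H^{i+1}_Z(X\times_VB,C).
\]
We have $\delta(X\times_VB)\le\delta(X)+1$. By Proposition \ref{prop:pre}, both outer terms vanish for $i>\delta(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conn}]
We can represent $C$ by a complex of presheaves concentrated in degrees $\le0$, which is preconnected. By Proposition \ref{prop:Lpre}, $LC$ is local and preconnected. Theorem \ref{thm:vanishing} below gives the result.
\end{proof}

\section{Purity along strata and local vanishing}

Throughout this section, $C\in\D(S)$ is local.

\subsection{A presentation lemma}\label{ssec:pres}
Let $X\in\lSm(S)$, and let $x\in X$ lie over $s\in S$. In this subsection we assume that \emph{$\Gamma_s\to\Gamma_x$ is injective}. We write $\Gamma_s^{\sat}$ for the saturation of $\Gamma_s$ in $\Gamma_x$, and we fix a neat chart $P_s$ of $S$.

We call $w_1,\dots,w_n\in\cM_{X,x}$ \emph{coordinates} if the $\dlog w_j$ form a basis of $\Omega^1_{X/S}\otimes\kappa(x)$. They are \emph{adapted} if, for some $m$, the classes $\bar w_1,\dots,\bar w_m$ lie in $\Gamma_s^{\sat}$ and $\bar w_{m+1},\dots,\bar w_n$ form a basis of $\Gamma_x/\Gamma_s^{\sat}$.

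Adapted coordinates exist. Indeed, every element of $\Gamma_s\otimes\Q$ can be moved into the cone of $P_s$ by adding an element of $P_s$. Hence the image of $P_x$ in $\Gamma_x/\Gamma_s^{\sat}$ is saturated, and so it contains a basis. Lift this basis to $w_{m+1},\dots,w_n$. Their logarithmic differentials are independent, as the residue map $\Omega^1_{X/S}\otimes\kappa(x)\to\kappa(x)\otimes\Gamma_x/\Gamma_s$ shows. Since $\dlog\cM^{\gp}_{X,x}$ generates $\Omega^1_{X/S,x}$, we can complete them to a basis using sections with class in $\Gamma_s^{\sat}$. Multiplication by elements of $P_s$ moves these sections into $\cM_{X,x}$ without changing their differentials.

Given adapted coordinates, let $Q_0\subseteq\Gamma_s\oplus\Z^n$ be the inverse image of $P_x$, and put
\[
K=Q_0^\times=\ker(\Gamma_s\oplus\Z^n\to\Gamma_x).
\]
The projection to $\Z^n$ identifies $K$ with a subgroup of finite index in $\Z^m$. The map $X\to S[Q_0]$ is log \'etale near $x$. By (L2), the stratum $\Sigma$ of the fibre $X_s$ at $x$ comes with an \'etale map
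\begin{equation}\label{eq:torus}
\Sigma\to\Spec\kappa(s)[K].
\end{equation}
In particular $\Sigma$ is smooth of dimension $m$ over $\kappa(s)$.

\begin{lemma}\label{lem:pres}
Let $w_1,\dots,w_n$ be coordinates, let $I\subseteq\{1,\dots,n\}$, and put $e=n-|I|$. Let $G\subseteq\cM^{\gp}_{X,x}$ be the subgroup generated by $\cM_{S,s}$ and the $w_j$ with $j\in I$. Assume that
\begin{enumerate}
\item[(a)] $\kappa(x)$ is algebraic over the subfield generated by the residues of $G\cap\cO^\times_{X,x}$;
\item[(b)] the $\bar w_j$ with $j\notin I$ generate $\Gamma_x/\bar G$ modulo torsion.
\end{enumerate}
After replacing $X$ by a strict Nisnevich neighbourhood of $x$, there are $V\in\lSm(S)$ of relative dimension $|I|$ and an $S$-morphism $X\to V$, $x\mapsto v$, with the following properties.
\begin{enumerate}
\item The $w_j$ with $j\in I$ come from $V$, and $\kappa(x)/\kappa(v)$ is finite. The group $\Gamma_v$ is a subgroup of $\Gamma_x$ containing $\bar G$ with finite index, and $P_v=\Gamma_v\cap P_x$.
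\item Let $Q\subseteq\Gamma_v\oplus\Z^e$ be the inverse image of $P_x$ under the map given by the $\bar w_j$, $j\notin I$. Then $X\to V[Q]$ is strict \'etale, and it induces an isomorphism of residue fields at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be the characteristic exponent of $\kappa(x)$. Start with $V=S[Q_I]$, where $Q_I\subseteq\Gamma_s\oplus\Z^I$ is the inverse image of $P_x$. It satisfies (1), by (a). Replacing $V$ by a strict \'etale $V$-scheme, we may assume that $\kappa(x)/\kappa(v)$ is purely inseparable.

Let $\Gamma'/\Gamma_v$ be the prime-to-$p$ torsion of $\Gamma_x/\Gamma_v$. Choose a basis $(\gamma_j)$ of $\Gamma'$ and integers $c_j$ prime to $p$ such that $(c_j\gamma_j)$ is a basis of $\Gamma_v$. Lift these bases to $g_j\in\cM_{X,x}^{\gp}$ and $m_j\in\cM_{V,v}^{\gp}$, so that $g_j^{c_j}=u_jm_j$ for units $u_j$. The group $\kappa(x)^\times/\kappa(v)^\times$ is $p$-primary torsion. By Hensel's lemma, $u_j$ is therefore the product of a $c_j$-th power in $\cO^h_{X,x}$ and a unit of $\cO_{V,v}$. So we may assume that $u_j=1$.

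The $m_j$ define a neat chart of $V$. The $g_j$ then factor $X\to V$ through $V[\Gamma'\cap P_x]$, which is log \'etale over $V$. Replace $V$ by this log scheme. Property (1) still holds, and the torsion of $\Gamma_x/\Gamma_v$ is now a $p$-group.

The map $X\to V[Q]$, $x\mapsto x_1$, is a map of log smooth $S$-schemes that induces an isomorphism on differentials, so it is log \'etale near $x$. By construction $\Gamma_{x_1}\subseteq\Gamma_x$ and $P_{x_1}=\Gamma_{x_1}\cap P_x$. The quotient $\Gamma_x/\Gamma_{x_1}$ is a $p$-group by (b), and it has order prime to $p$ by (L2). So it is trivial, and the map is strict \'etale near $x$. The extension $\kappa(x)/\kappa(x_1)$ is both separable and purely inseparable, hence trivial.
\end{proof}

\begin{lemma}\label{lem:efface}
In the situation of Lemma \ref{lem:pres}, suppose that $e\ge1$. Let $Z\subseteq X$ be a closed subscheme through $x$ that is quasi-finite over $V$ at $x$. Then $H^i_Z(X,C)\to H^i(X^h_x,C)$ is zero for all $i$.
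\end{lemma}

\begin{proof}
Put $V^h=V^h_v$. Since $Q\supseteq P_v\oplus\N^e$, the log scheme $V^h[Q]$ is open in a log modification $B$ of $V^h\times\bcube^e$, and it lies over $V^h\times\A_\N^e$. If $b\in B$ is the image of $x$, then $X^h_x=B^h_b$.

The scheme $Z^h=Z^h_x$ is finite over $V^h$, hence over $B$. The map $\cO_{B,b}\to\cO(Z^h)$ is surjective modulo $\fm_b$, so $Z^h\to B$ is a closed immersion by Nakayama's lemma. As $Z^h$ is henselian, its inverse image in $B^h_b$ is again $Z^h$. By excision, the map in the statement factors through
\[
H^i_{Z^h}(B,C)\to H^i(B,C)=H^i(V^h\times\bcube^e,C).
\]
The image of $Z^h$ in $V^h\times\bcube^e$ is closed and contained in $V^h\times\A_\N^e$. It is therefore disjoint from some section of $V^h\times\bcube^e\to V^h$. Restriction to this section kills the image of the displayed map, and it is bijective because $C$ is local.
\end{proof}

When the log structures are trivial, the next result is the analogue of Gersten injectivity over a base; compare \cite[\S3]{BK}.

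\begin{thm}\label{thm:strata}
Suppose that $\Gamma_s\to\Gamma_x$ is injective, and let $\xi\in X^h_x$ be the generic point of $\Sigma^h_x$. Then the map
\[
H^i(X^h_x,C)\to H^i(\Spec\cO_{X^h_x,\xi},C)
\]
is injective for all $i$.
\end{thm}

\begin{proof}
Take a class in the kernel. After passing to a Nisnevich neighbourhood, it comes from $H^i_Z(X,C)$ with $Z\cap\Sigma$ nowhere dense in $\Sigma$. We may assume that $x\in Z$, so that $m\ge1$. Choose adapted coordinates. The image of $Z\cap\Sigma$ under \eqref{eq:torus} lies in the zero set of a non-zero $\varphi\in\kappa(s)[K]$.

As in Nagata's proof of Noether normalization, choose a surjection $\lambda\colon\Z^m\to\Z$ that is injective on the exponents of $\varphi$. After a monomial change of $w_1,\dots,w_m$ and multiplication by elements of $P_s$, we may assume that $\lambda$ is the first projection. Put $K'=K\cap\ker\lambda$. Then $\varphi$ is a Laurent polynomial in one variable over $\kappa(s)[K']$, and its non-zero coefficients are units. Hence $Z\cap\Sigma$ is quasi-finite over $\Spec\kappa(s)[K']$.

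Take $I=\{2,\dots,n\}$ in Lemma \ref{lem:pres}. Condition (a) holds by what we just showed, and (b) holds because $\Gamma_x/\bar G$ is finite. Every element of $P_x$ has a positive multiple in $P_v$. So near $x$ the fibre $X_v$ is contained in $\Sigma$ as a set. This fibre maps to a single point of $\Spec\kappa(s)[K']$, since the elements of $K'$ come from $V$. Thus $Z$ is quasi-finite over $V$ at $x$, and Lemma \ref{lem:efface} applies.
\end{proof}

\subsection{Local vanishing}\label{ssec:vanishing}
We need a lemma on ordered vector spaces. It will say that products of log curves are cofinal among the toric neighbourhoods of a valuative point.

\begin{lemma}\label{lem:box}
Let $W$ be a finite-dimensional totally ordered $\Q$-vector space, $W'\subseteq W$ a subspace, $M\subseteq W/W'$ a full lattice, and $A\subseteq W_{\ge0}$ a finite set. Then $M$ has a basis $m_1,\dots,m_e$ such that
\[
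A\subseteq W'_{\ge0}+(W_1)_{\ge0}+\dots+(W_e)_{\ge0},
\]
where $W_j\subseteq W$ is the inverse image of $\Q m_j$.
\end{lemma}

\begin{proof}
We use induction on $\dim W$, the case $W=0$ being trivial. Let $H$ be the largest proper convex subspace of $W$. It is the kernel of an order-preserving linear map $\phi\colon W\to\mathbb R$. Put $M_1=M\cap\bigl((H+W')/W'\bigr)$. This is a direct summand of $M$ and a full lattice in $H/(H\cap W')$.

Suppose first that $W'\not\subseteq H$. Apply the induction hypothesis to $(H,H\cap W',M_1,A\cap H)$, and extend the resulting basis to a basis of $M$. Write $a\in A\setminus H$ as $a_0+a_1+\dots+a_e$ with $a_0\in W'$ and $a_j\in W_j$. Since $\phi(W')$ is dense in $\mathbb R$, we can arrange that $0<\phi(a_j)<\phi(a)/e$ for $j\ge1$. Then all the terms are positive.

Suppose now that $W'\subseteq H$. The lattice $M/M_1\subseteq W/H$ has a basis of positive elements whose cone contains the image of $A$. This is Perron's lemma. To see it, take a complete regular fan in the dual space on whose cones the elements of $A$ have constant sign. The form $\phi$ lies on no rational hyperplane, so it is interior to a maximal cone, and we take the dual basis.

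Lift this basis to elements $w_j\in W$ with class in $M$. Each $a\in A\setminus H$ has the form $\sum c_jw_j+a'$, where $a'\in H$ and the $c_j\ge0$ are not all zero. Subtracting from all $w_j$ a large element of $H$ with class in $M_1$, we may assume that all $a'$ are non-negative. Now apply the induction hypothesis to $(H,W',M_1)$ and the set consisting of $A\cap H$ and the $a'$.
\end{proof}

\begin{thm}\label{thm:vanishing}
If $C\in\D(S)$ is local and preconnected, then $\cH^i(C)=0$ for $i>\delta(S)$.
\end{thm}

\begin{proof}
Put $d=\delta(S)$, and let $\alpha\in H^i(X,C)$ with $X\in\lSm(S)$ and $i>d$. We must show that $\alpha$ vanishes on a $\dNis$-cover. We may assume that $S$ and $X$ have charts.

\smallskip\noindent\textbf{Step 1: valuative points.}
Let $X^{\mathrm{val}}$ be the limit of the log blow-ups $X'$ of $X$, each with its constructible topology. It is compact and surjects onto every $X'$. It suffices to find, for each point $(x')\in X^{\mathrm{val}}$, some $X'$ such that $\alpha$ vanishes on $X'^{\,h}_{x'}$. Indeed, $\alpha$ then vanishes on an \'etale $X'$-scheme that has a section over a locally closed subset containing $x'$. The inverse images of finitely many such subsets cover $X^{\mathrm{val}}$. On a common blow-up, the corresponding \'etale schemes form a Nisnevich cover.

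Fix such a point. The transition maps between the groups $\Gamma_{x'}$ are surjective, so these groups stabilize to a lattice $\Gamma$. After blowing up an ideal $(a,b)$, one of $a,b$ divides the other. Hence the union of the $P_{x'}$ is the positive cone of a total order on $\Gamma$.

In the same way, blow up $S$ so that generators of the kernel of $\Gamma_s\to\Gamma$ become units at the relevant point. This does not increase $\delta(S)$. Replacing $S$ and $X$ by open subschemes of blow-ups, we may thus assume that $\Gamma_s\subseteq\Gamma_x=\Gamma$.

Apply Lemma \ref{lem:pres} to adapted coordinates and $I=\{1,\dots,m\}$. Condition (a) holds by \eqref{eq:torus}, and (b) is clear. We get $T\in\lSm(S)$ of relative dimension $m$ and $t\in T$ such that $\Gamma/\Gamma_t$ is free. Moreover $X^h_x$ is the henselization of $T[P_x]$ at its \emph{vertex}, that is, at the point over $t$ where $P_x\setminus\{0\}$ vanishes. Every fs monoid $Q$ with $P_x\subseteq Q\subseteq\Gamma_{\ge0}$ lies in some $P_{x'}$. So it suffices to show that $\alpha$ vanishes on the henselization of some $T[Q]$ at its vertex.

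\smallskip\noindent\textbf{Step 2: the generic point of the stratum.}
For a subgroup $\Gamma'$ with $\Gamma_t\subseteq\Gamma'\subseteq\Gamma$, put
\[
A(\Gamma')=\cO_{T,t}\otimes_{\Z[P_t]}\Z[\Gamma'_{\ge0}].
\]
Henselize this ring at the maximal ideal generated by $\fm_t$ and $\Gamma'_{>0}$. In the henselization, $\fm_s$ and $\Gamma'_{>0}$ generate a prime ideal, with quotient $\cO^h_{\Sigma,x}$. Let $R(\Gamma')$ be the localization at this prime, and let $\cX(\Gamma')$ be its spectrum with the log structure given by $\Gamma'_{\ge0}$.

Thus $\cX(\Gamma')$ is a cofiltered limit of affine log schemes that are strict \'etale over $T[P]$, where $P$ runs over the fs monoids with $P_t\subseteq P\subseteq\Gamma'_{\ge0}$ and $P^{\gp}=\Gamma'$. Applying Theorem \ref{thm:strata} to each $T[Q]$ and passing to the colimit, we are reduced to proving that
\begin{equation}\label{eq:goal}
H^i(\cX(\Gamma),C)=0.
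\end{equation}

\smallskip\noindent\textbf{Step 3: the filtration by convex subgroups.}
Let $0=H_0\subsetneq\dots\subsetneq H_l=\Gamma$ be the convex subgroups of $\Gamma$. Choose positive elements $\gamma_j\in H_j\setminus H_{j-1}$, and put $\gamma_0=0$. Let $\cU_j\subseteq\cX(\Gamma)$ be the open subscheme where the monomial $\gamma_j$ is invertible, or equivalently where all of $(H_j)_{\ge0}$ is. Put $\cU_{l+1}=\emptyset$. Since $\cU_0=\cX(\Gamma)$, the vanishing \eqref{eq:goal} will follow if all restrictions
\begin{equation}\label{eq:step}
H^i(\cU_j,C)\to H^i(\cU_{j+1},C)\qquad(0\le j\le l)
\end{equation}
are injective.

Fix $j$, put $H=H_j$, and let $\Gamma'$ be the saturation of $\Gamma_t+H$ in $\Gamma$. Let $\cV\subseteq\cX(\Gamma')$ be the open subscheme where $\gamma_j$ is invertible, and put $\cY=\cV[\Gamma_{\ge0}]$. The map
\[
R(\Gamma')\otimes_{\Z[\Gamma'_{\ge0}]}\Z[\Gamma_{\ge0}]\to R(\Gamma)
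\]
is a map of ind-\'etale $A(\Gamma)$-algebras, so it is ind-\'etale.

In each of our rings, let $J$ be the ideal generated by the positive monomials outside $H$. We have $\Z[\Gamma'_{\ge0}]/J=\Z[H_{\ge0}]=\Z[\Gamma_{\ge0}]/J$. Since henselization and localization commute with quotients, the map above is an isomorphism modulo $J$. The zero set of $J$ is that of $\gamma_{j+1}$ if $j<l$, and it is everything if $j=l$.

So $\cU_j\to\cY$ is a limit of strict Nisnevich neighbourhoods of the zero set of $J$, and the inverse image of this set is $\cU_j\setminus\cU_{j+1}$. By excision, the kernel of \eqref{eq:step} comes from $H^i(\cY,C)$. It remains to prove that this group is zero.

\smallskip\noindent\textbf{Step 4: products of curves.}
A class in $H^i(\cY,C)$ comes from $H^i(V^\circ[Q],C)$ for the following data: a term $V$ of the system defining $\cX(\Gamma')$, strict \'etale over some $T[P]$; its open subscheme $V^\circ$ where $\gamma_j$ is invertible; and an fs monoid $Q$ with $P\subseteq Q\subseteq\Gamma_{\ge0}$. We may enlarge $P$ and $Q$, and we assume that $P\cap H$ generates $H$.

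Apply Lemma \ref{lem:box} to $\Gamma'\otimes\Q\subseteq\Gamma\otimes\Q$, the lattice $\Gamma/\Gamma'$, and generators of $Q$. After enlarging $P$ and $Q$, we get positive elements $w_1,\dots,w_e$ and fs monoids $Q_1,\dots,Q_e$ such that
\[
\Gamma=\Gamma'\oplus\bigoplus_a\Z w_a,\qquad P\oplus\N w_a\subseteq Q_a\subseteq\Gamma'\oplus\Z w_a,\qquad Q=\Bigl(P+\sum_aQ_a\Bigr)^{\sat}.
\]
Then $V^\circ[Q]$ is the fibre product over $V^\circ$ of the log schemes $V^\circ[Q_a]$, each of which is open in a log modification of $V^\circ\times\bcube$. Using Lemma \ref{lem:curve} $e$ times, we get $H^i(V^\circ[Q],C)=H^i(V^\circ,C')$ for a preconnected $C'\in\D(V^\circ)$. By Proposition \ref{prop:pre}(ii), it is now enough to prove that $h(y)\le d$ for every $y\in V$ in the image of $\cV$.

The relative dimension of $V$ over $S$ is $m+\rk(\Gamma'/\Gamma_t)\le m+\rk H$. Hence
\[
\delta(V)\le d+m+\rk H .
\]
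Let $v\in V$ be the image of the closed point of $\cX(\Gamma')$. It is the generic point of a stratum of dimension $m$ in the fibre $V_s$, so $\dim\cl{v}\ge m$.

Let $\mathfrak p\in\cV$ map to $y$, and choose a valuation ring dominating the local domain $R(\Gamma')/\mathfrak p$. The monomials in $H_{>0}$ are non-zero elements of its maximal ideal, so $H$ injects into its value group. Since $P\cap H$ generates $H$, the restriction of the valuation to $\kappa(y)$ has rational rank at least $\rk H$. This restriction dominates the Noetherian local domain $\cO_{\cl{y},v}$. By Abhyankar's inequality \cite[Theorem 1]{Abh}, the dimension of this domain is at least the rational rank. Therefore $\dim\cl{y}\ge m+\rk H$, and Lemma \ref{lem:delta}(i) gives $h(y)\le d$.
\end{proof}

\begin{remark}\label{rem:strict}
Suppose that $S$ has trivial log structure. Then Theorem \ref{thm:conn} also holds for the $(\sNis,\bcube)$-localization, at the stalks of smooth $S$-schemes with a relative strict normal crossing boundary. Indeed, Propositions \ref{prop:pre} and \ref{prop:Lpre} hold for $\sNis$ with the same proofs, and so does Lemma \ref{lem:curve} when $B=V\times\bcube$. Let $C$ be preconnected and $(\sNis,\bcube)$-fibrant.

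If the boundary is empty, the proof of Theorem \ref{thm:strata} uses no log modification, and $h(\xi)\le\dim S$. This gives the claim. In general we remove one branch of the boundary, as in the proof of \cite[Theorem 4.4]{BM}. Write $X^h_x$ as the henselization of $V\times\A_\N$ at $(v,0)$, and let $X^-$ be that of $V\times\A^1$. By excision, the cone of $C(X^-)\to C(X^h_x)$ is the value on $V^h_v$ of the cone of $C^{\A^1}\to C^{\A_\N}$. The latter is local and preconnected, and we conclude by induction on the number of branches.
\end{remark}

\section{The homotopy \texorpdfstring{$t$}{t}-structure}

The condition $\delta(S)=0$ means that $S$ is Artinian and that each $P_s$ is $0$ or $\N$.

\begin{thm}\label{thm:tstr}
If $\delta(S)=0$, the standard $t$-structure of $\D(S)$ restricts to $\lDA(S,\Lambda)$. Its heart is the category of strictly $\bcube$-invariant sheaves. If $\delta(S)>0$ and $\Lambda\otimes\Q\ne0$, the standard $t$-structure does not restrict.
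\end{thm}

\begin{proof}
The first part is the formal argument of \cite[Theorem 5.1]{BM}. Let $C$ be local. The map $\tau^{\le0}C\to C$ factors through $L\tau^{\le0}C$. By Theorem \ref{thm:conn}, the map $L\tau^{\le0}C\to C$ factors in turn through $\tau^{\le0}C$. So $\tau^{\le0}C$ is a retract of $L\tau^{\le0}C$, and hence it is local. The heart consists of the local sheaves.

Conversely, if the $t$-structure restricts, then $L$ is left adjoint to a $t$-exact functor and so is right $t$-exact. When $\delta(S)>0$ and $\Lambda\otimes\Q\neq0$, this contradicts Theorem \ref{thm:sharp} below.
\end{proof}

In particular, the next theorem applies to all cohomology sheaves of a local complex.

\begin{thm}\label{thm:purity}
Suppose that $\delta(S)=0$. Let $F$ be a strictly $\bcube$-invariant sheaf, let $X\in\lSm(S)$, and let $U\subseteq X$ be a dense open subscheme. Then $F(X)\to F(U)$ is injective.
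\end{thm}

\begin{proof}
Suppose that $a\neq0$ lies in the kernel. Let $Z$ be the complement of the largest open subscheme on which $a$ vanishes, and let $x$ be a generic point of $Z$, lying over $s$. Since $P_s$ is $0$ or $\N$, the map $\Gamma_s\to\Gamma_x$ is injective.

Choose adapted coordinates at $x$. The group $K$ contains a positive multiple of each standard basis vector of $\Z^m$. By \eqref{eq:torus}, there is a subset $I\subseteq\{1,\dots,m\}$ such that the multiples indexed by $I$ give a transcendence basis of $\kappa(x)/\kappa(s)$. Near $x$ we have $\dim X\le n$ by Lemma \ref{lem:delta}(ii), and $x$ is not a generic point of $X$. So $|I|<n$.

The hypotheses of Lemma \ref{lem:pres} hold for $I$. Since $\kappa(x)/\kappa(v)$ is finite and $x$ is a generic point of $Z$, the map $Z\to V$ is quasi-finite at $x$. By Lemma \ref{lem:efface}, $a$ vanishes on $X^h_x$. It also vanishes on $\Spec\cO_{X,x}\setminus\{x\}$. By Nisnevich descent it vanishes near $x$, which is a contradiction.
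\end{proof}

\section{Optimality of the bound}

\begin{thm}\label{thm:sharp}
Suppose that $d=\delta(S)\ge1$ and $\Lambda\otimes\Q\ne0$. Then there is $X\in\lSm(S)$ with $\cH^d(L\Lambda(X))\otimes\Q\ne0$.
\end{thm}

Local objects are stable under colimits, so $L\Lambda(X)=L\Z(X)\otimes^{\mathbf L}\Lambda$. We may therefore take $\Lambda=\Z$.

By Lemma \ref{lem:delta}(iii), there are an affine open subscheme $S_1$ of a log blow-up of an open subscheme of $S$ and a point $s\in S_1$ with $\dim\cO_{S_1,s}=d$. We shrink $S_1$ around $s$ when needed, and we fix a neat chart $P_s$. The map $S_1\to S$ is a log \'etale monomorphism, so $\lSm(S_1)\subseteq\lSm(S)$. The functor $L$ is always the localization over $S$.

\subsection{The example}
We first map a formal polydisc to $S_1$.

\begin{lemma}\label{lem:disc}
There are a complete discrete valuation ring $\fo$ with algebraically closed residue field $k$, a non-zero $\varpi\in\fm_\fo$, and a local homomorphism
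\[
\psi\colon\cO_{S_1,s}\to\fo[[y]]=\fo[[y_1,\dots,y_{d-1}]]
\]
with the following properties.
\begin{enumerate}
\item[(i)] There are $q\in\fm_s$ and $u_1,\dots,u_{d-1}\in\cO_{S_1,s}[1/q]$ with $\psi(q)=\varpi^e$ and $\psi(u_j)=(y_j/\varpi)^e$, where $e$ is a power of the characteristic exponent of $\Frac\fo$.
\item[(ii)] Every section of the log structure is sent either to $0$ or to a unit of $\fo[[y]][1/\varpi]$.
\end{enumerate}
Moreover, if $S'\to S_1$ is the log blow-up attached to a subdivision of the dual cone of $P_s$, then $\psi$ extends to a local homomorphism on some $\cO_{S',s'}$ that still satisfies \emph{(ii)}.
\end{lemma}

\begin{proof}
Let $R$ be a quotient domain of dimension $d$ of the completion of $\cO_{S_1,s}$. Choose $q,x_1,\dots,x_{d-1}\in\fm_s$ forming a system of parameters of $R$. If $R$ has mixed characteristic, take $q$ to be the residue characteristic. By Cohen's theorem, $R$ is finite over $\fo_0[[x]]$, where $\fo_0$ is a complete discrete valuation ring with uniformizer $q$. Enlarge $\fo_0$ to a complete discrete valuation ring $\fo_1$ with the same uniformizer and algebraically closed residue field.

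If $R$ has characteristic zero, put $e=1$. If it has characteristic $p$, let $e$ be a large power of $p$. In both cases
\[
R_1:=\fo_1[[x]]^{1/e}=\fo_2[[z_1,\dots,z_{d-1}]],\qquad z_j^e=x_j,
\]
where $\fo_2$ has a uniformizer $\varpi$ with $\varpi^e=q$. Let $R_2$ be the ring generated by $R$ and $R_1$ in an algebraic closure of $\Frac R_1$. It is local and finite over $R_1$, and it is generically \'etale over $R_1$ when $e$ is large enough. Choose $0\ne\Delta\in R_1$ such that $R_2[1/\Delta]$ is \'etale over $R_1$ and the non-zero images of elements of $P_s$ are invertible in $R_2[1/\Delta]$.

By Weierstrass preparation, applied one variable at a time, there are positive powers $b_j$ of $\varpi$ with $\Delta(b)\neq0$. Choose a point of $\Spec R_2[1/\varpi]$ above $z=b$. Its residue field is finite over $\Frac\fo_2$; let $\fo$ be its ring of integers. The ring
\[
\bigcup_N\fo[[(z-b)/\varpi^N]][1/\varpi]
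\]
of convergent power series at $b$ is henselian, so it receives an $R_1$-algebra map from $R_2[1/\Delta]$. For large $N$, this map lands in $\fo[[y]][1/\varpi]$ with $y_j=(z_j-b_j)/\varpi^N$. It sends $R_2$ into $\fo[[y]]$ by normality, and this restriction is local because $R_2$ is finite over $R_1$. This defines $\psi$ and proves (ii). Since $b_j^e$ is a power of $q$, we get (i) with $u_j=(x_j-b_j^e)/q^{N+1}$.

For the last assertion, let $P_0\subseteq P_s$ be the face of elements with non-zero image. Extend $\psi|_{P_0}$ to a homomorphism $\chi\colon\Gamma_s\to\fo[[y]][1/\varpi]^\times$, and let $\nu$ be the composite of $\chi$ with the $\fm_\fo$-adic valuation. Let $\mu$ be a linear form on $\Gamma_s$ that vanishes on $P_0$ and is positive on $P_s\setminus P_0$. Some cone of the subdivision contains $c\mu+\nu$ for all large $c$. Let $Q$ be its dual monoid. For $a\in Q$, either $\mu(a)>0$, or $\mu(a)=0$ and $\nu(a)\ge0$. Send $a$ to $0$ in the first case and to $\chi(a)\in\fo[[y]]$ in the second. This defines the required map $\Spec\fo[[y]]\to\ul{S_1[Q]}\subseteq\ul{S'}$.
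\end{proof}

\begin{constr}\label{constr:M}
Let $U_j\subseteq S_1[1/q]$ be the open subscheme where $u_j(u_j-1)$ is invertible, and let $U\subseteq S_1[1/q]$ be the intersection of the $U_j$. Consider the function equal to $0$ on $\{u_j=0\}$ and to $1$ on $\{u_j=1\}$. Its boundary is a class in $H^1_{\mathrm{Zar}}(S_1[1/q],\Z_{U_j})$, where the subscript denotes extension by zero. Let
\[
\theta\in H^{d-1}_{\mathrm{Zar}}(S_1[1/q],\Z_U),\qquad\theta_0=\partial\theta\in H^d_{\{q=0\}}(S_{1,\mathrm{Zar}},\Z_U)
\]
be the product of these classes and its boundary. For $d=1$ we have $U=S_1[1/q]$ and $\theta=1$.

We may assume that $1+432q$ is invertible. Let $E\to S_1$ be the smooth locus of the plane cubic
\[
\mathsf Y^2\mathsf Z+\mathsf X\mathsf Y\mathsf Z=\mathsf X^3+q\mathsf Z^3,
\]
whose discriminant is $-q(1+432q)$. It is a group scheme, which is an elliptic curve over $S_1[1/q]$ and is $\G_m$ modulo $q$. Its affine open subscheme $\{\mathsf Y\ne0\}$ contains all points with $q=0$. Let $A\to S_1$ be any elliptic curve, given by a Weierstrass equation $g(t_1,t_2)=0$ that is monic of degree two in $t_2$. We give these schemes the log structure of $S_1$ and put
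\[
Y=E\times_{S_1}A,\qquad M=L\Z(Y\times_{S_1}U).
\]
For $X\in\lSm(S_1)$, put $M_0(X)=R\Gamma_{\{q=0\}}(X,M)$. Then $M_0$ is local. An $S_1$-morphism $\gamma\colon X\to Y$ gives a map $\Z_U\to M$ on the Zariski site of $X$. We write $\langle\gamma\rangle\in H^d(X,M_0)$ for the image of $\theta_0$ under this map.
\end{constr}

\begin{constr}\label{constr:alpha}
Let $V$ be the localization of the $t_1$-line over $S_1$ at the generic point of its fibre over $s$. Let $D=\{g=0\}\subseteq\A^1_V$. It is finite \'etale of degree two over $V$, and it maps to $A$. Let $B$ be the complement in $\A^1_D$ of the non-diagonal part of $D\times_VD$. Then $B\to\A^1_V$ is an affine Nisnevich neighbourhood of $D$, and there is a map $a\colon B\to D\to A$.

The unit $g$ defines a map from $(B\setminus D)\cap\{q=0\}$ to $\G_m=E\cap\{q=0\}$. Since $\{\mathsf Y\ne0\}$ is smooth and affine, this map lifts to a map $B'\to E$ on a Nisnevich neighbourhood $B'$ of $\{q=0\}$ in $B\setminus D$ \cite[Tag 07M7]{Stacks}. Together with $a$, it gives $\gamma\colon B'\to Y$. Using excision twice, we obtain
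\[
\langle\gamma\rangle\in H^d(B\setminus D,M_0),\qquad\partial\langle\gamma\rangle\in H^{d+1}_D(B,M_0)=H^{d+1}_D(\A^1_V,M_0).
\]
The curve $D$ is closed in $V\times\bcube$ and disjoint from the section $t_2=0$. As in Lemma \ref{lem:efface}, the map $H^{d+1}_D(\A^1_V,M_0)\to H^{d+1}(\A^1_V,M_0)$ is therefore zero. So we can choose
\[
\beta\in H^d(\A^1_V\setminus D,M_0)\quad\text{with}\quad\partial\beta=\partial\langle\gamma\rangle .
\]
Let $\alpha$ be the image of $\beta$ in $H^d(\A^1_V\setminus D,M)$, spread out to an open subscheme of $\A^2_{S_1}$.
\end{constr}

We shall show that the image of $\alpha$ in $\cH^d(M)$ has infinite order.

\subsection{Two local complexes}\label{ssec:two}
Fix a prime $\ell$ that is invertible in $k$, and a log blow-up $S'\to S_1$ attached to a regular subdivision. Extend $\psi$ to $S'$ by Lemma \ref{lem:disc}. Let $T=\Spec\fo[[y]]$, with the log structure pulled back from $S'$, and let $W=T[1/q]$. By Lemma \ref{lem:disc}(ii), $W$ has a chart $\N^r$ whose non-zero elements all map to $0$.

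We again write $U$ for its inverse image in $T$. Its complement $\partial W$ in $W$ is the union of the divisors $y_j=0$ and $y_j=\varpi$. We call $W$ and the non-empty intersections of these divisors the \emph{faces}. Each face is the generic fibre of a power series ring over $\fo$. The $2^{d-1}$ faces of dimension zero are the \emph{corners}.

Let $\cL=E[\ell]\otimes A[\ell]$, an \'etale sheaf on $\ul T$. It is pulled back from $\Spec\fo$, and its stalk at the closed point is $\cL_k=\mu_\ell\otimes A[\ell]$. Multiplication by $\ell$ on $E$ and on $A$ defines torsors, with classes $\kappa_E$ and $\kappa_A$. We put $\kappa=\kappa_E\cup\kappa_A\in H^2_{\et}(\ul{Y_T},\cL)$. For $X\in\lSm(T)$ we consider Kummer \'etale cohomology:
\[
G(X)=R\Gamma_{\ket}(X,\cL_U)[2],\qquad G_0(X)=\hofib\bigl(G(X)\to G(X_W)\bigr).
\]

\begin{lemma}\label{lem:G}
The complex $G$ satisfies $\dNis$-descent and is local. For $X$ strict and smooth over $T$, there is a natural map
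\[
\rho\colon G_0(X)\to R\Gamma_{\et}(\ul X_k,\cL_k)[2-d]
\]
that sends $\theta_0\cup f^*\kappa$ to $f^*\kappa|_{X_k}$ for every $T$-morphism $f\colon X\to Y_T$.
\end{lemma}

\begin{proof}
We use two facts about an \'etale sheaf $\cF$ of $\Z/\ell$-modules, with $\ell$ invertible. First, its Kummer \'etale cohomology is invariant under log blow-ups, by a theorem of Fujiwara and Kato \cite[Theorem 6.2]{Ill}. Second, if $\epsilon$ is the projection to the \'etale site, then by \cite[Theorem 2.4]{KN}
\begin{equation}\label{eq:KN}
R^j\epsilon_*\epsilon^*\cF=\cF(-j)\otimes{\textstyle\bigwedge^j}(\cM^{\gp}/\cO^\times).
\end{equation}
The first fact and \eqref{eq:colim} give descent. By the second, $R\epsilon_*\epsilon^*\cF$ on $X\times\bcube$ is the exterior product of $R\epsilon_*\epsilon^*\cF$ on $X$ with the derived direct image of $\Z/\ell$ along $\A^1\to\P^1$. Locality follows by proper base change, since $\A^1$ is acyclic.

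Put $\cK=R\epsilon_*\epsilon^*\cL_U$ on $\ul T$, and let $\iota$ be the inclusion of $\{q=0\}$. The stalk of $\cK$ at the closed point is zero, so the stalk of $\iota^!\cK$ there is
\[
\Psi=R\Gamma_{\ket}(W,\cL_U)[-1].
\]
By \eqref{eq:KN} and smooth base change, $G_0(X)$ is the \'etale cohomology of $\ul X\cap\{q=0\}$ with coefficients in $\iota^!\cK[2]$. Restriction to the closed fibre gives a map $G_0(X)\to R\Gamma_{\et}(\ul X_k,\Psi)[2]$. It sends $\theta_0\cup f^*\kappa$ to the image of $f^*\kappa|_{X_k}$ under
\[
\theta_0\cup-\colon\cL_k[-d]\to\Psi .
\]
It remains to find a retraction of this map of complexes of $\Z/\ell$-vector spaces. So we must show that it is injective on $H^d$.

The faces are generic fibres of regular local $\fo$-algebras with residue field $k$ that are ind-smooth, by Popescu's theorem \cite[Tag 07GC]{Stacks}. By smooth base change, every face has the same \'etale cohomology with coefficients in $\cL$ as $\Frac\fo$. Resolving $\cL_U$ by the faces, we see that cup product with $\theta$ is an isomorphism
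\[
H^0_{\et}(\Frac\fo,\cL)\xrightarrow{\ \sim\ }H^{d-1}_{\et}(\ul W,\cL_U).
\]
The left side contains $\cL_k$. The right side injects into $H^{d-1}_{\ket}(W,\cL_U)$. Indeed, the covers $W[\ell^{-n}\N^r]\to W$ are universal homeomorphisms on underlying schemes, and by \eqref{eq:KN} the colimit of their Kummer \'etale cohomology is the \'etale cohomology of $\ul W$.
\end{proof}

Since $X\mapsto G(X_T)$ is local on $\lSm(S)$, the class $\kappa$ induces a natural map
\begin{equation}\label{eq:real}
R\Gamma(X,M)\to G(X_T).
\end{equation}
On cohomology with supports in $\{q=0\}$, it sends $\langle f\rangle$ to $\theta_0\cup f^*\kappa$. Let $\cX$ be the henselization of $\A^2_T$ at the generic point of its closed fibre.

\begin{lemma}\label{lem:bir}
For every $X\in\elSm(S)$ and every $S$-morphism $\cX_W\to X$, the map $H^{d-1}(X,M)\to H^{d-1}(G(\cX_W))$ induced by \eqref{eq:real} is zero.
\end{lemma}

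\begin{proof}
We factor the map through a second local complex. On schemes of finite type over $\ul W$, consider the topology generated by Nisnevich covers and finite covers by closed subschemes. Let $\cB(Z)$ be the cohomology of $Z$ in this topology, with coefficients in the free abelian sheaf on $\ul{Y_W}$. It depends only on $Z_{\mathrm{red}}$ and satisfies Mayer--Vietoris for closed covers. We claim that
\begin{equation}\label{eq:bir}
\cB(Z)=\Z[Y(\eta)]\quad\text{for $Z$ regular and connected with generic point $\eta$.}
\end{equation}
Indeed, every cover of $Z$ is refined by a Nisnevich cover, so we can compute on the small Nisnevich site. A rational section of an abelian scheme over a regular scheme is everywhere defined \cite[8.4, Corollary 6]{BLR}. So our sheaf is a direct image from $\eta$, and it has no higher cohomology. Moreover, \eqref{eq:bir} gives $\cB(Z\times\P^1)=\cB(Z)$, since an abelian variety contains no rational curve.

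Let $X'\in\lSm(T)$ have a chart $\N^n$, with corresponding functions $x_1,\dots,x_n$, and let $W'$ be a face. By the chart criterion, $(\ul{X'_{W'}})_{\mathrm{red}}$ is \'etale locally smooth over a union of coordinate subspaces of an affine space over $\ul{W'}$, and the non-invertible $x_j$ are the coordinates up to units. Call an irreducible component of some $\{x_j=0\ \text{for}\ j\in J\}\subseteq X'_{W'}$, with its reduced structure, a \emph{piece}. Pieces are regular, and an intersection of pieces is a union of pieces. On a piece, the non-zero $x_j$ cut out transversal regular divisors.

Let $\pi\colon X''\to X'$ be the projection from $X'\times\bcube$ or the log blow-up of an ideal $(x_1,x_2)$. The inverse image of a piece $Z$ is one of the following:
\begin{itemize}
\item $Z\times\P^1$;
\item the blow-up of $Z$ along a regular centre of codimension two;
\item the union of $Z$ and $Z'\times\P^1$ along a regular divisor $Z'\subseteq Z$.
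\end{itemize}
The centre or the divisor may be empty. In each case $\cB(Z)\to\cB(\pi^{-1}Z)$ is a quasi-isomorphism by \eqref{eq:bir}. By Mayer--Vietoris, first for the pieces and then for the faces, the complex
\begin{equation}\label{eq:Gprime}
\hofib\bigl(\cB(\ul{X'_W})\to\cB(\ul{X'_{\partial W}})\bigr)
\end{equation}
is invariant under $\pi$. Let $G'$ be the $\dNis$-fibrant replacement of \eqref{eq:Gprime} on $\lSm(T)$. By (L1) and \eqref{eq:colim}, $G'$ agrees with \eqref{eq:Gprime} on log schemes with a free chart. Such log schemes cover every object, so $G'$ is local.

\'Etale cohomology satisfies descent for our auxiliary topology. Hence $\kappa$ defines a map $\cB(Z)\to R\Gamma_{\et}(Z,\cL)[2]$, and so a map $G'(X')\to G(X'_W)$. The tautological point of $Y$ defines a map $R\Gamma(X,M)\to G'(X_T)$. By the universal property of $M$, the composite of these two maps is \eqref{eq:real} followed by restriction to $W$. So it suffices to show that
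\[
H^{d-1}(G'(\cX_W))\to H^{d-1}(G(\cX_W))
\]
is zero.

By \eqref{eq:bir}, $G'(\cX_W)$ is represented by a complex whose term in degree $j$ is the sum of the groups $\Z[Y(\cX_{W'})]$ over the faces $W'$ of codimension $j$. Its cohomology in degree $d-1$ is thus generated by the points $f\in Y(\cX_c)$, where $c$ is a corner. The image of such a generator is an iterated boundary of $f^*\kappa\in H^2_{\et}(\ul{\cX_c},\cL)$.

Now $\cX_c$ is the generic point of a henselian trait with residue field $k(t_1,t_2)$, over which $A$ has good reduction. The group $A(k(t_1,t_2))=A(k)$ is $\ell$-divisible, so $A(\cX_c)$ is $\ell$-divisible by Hensel's lemma. Hence $f^*\kappa_A=0$, and so $f^*\kappa=0$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Suppose that $n\alpha$ vanishes in $\cH^d(M)$ for some $n\ge1$. By (L1), there is a regular subdivision $S'\to S_1$ such that the pull-back of $n\alpha$ to $S'$ vanishes locally for the strict Nisnevich topology. Apply \S\ref{ssec:two} to this $S'$ and to a prime $\ell$ that is invertible in $k$ and does not divide $n$.

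Apply \eqref{eq:real} and $\rho$ to $\beta$, and restrict to the generic point of $\A^2_k$. This gives a class
\[
\rho(\beta)\in H^2_{\et}(k(t_1,t_2),\mu_\ell\otimes A[\ell]).
\]
Since $\partial\beta=\partial\langle\gamma\rangle$ and $\rho$ is natural, $\rho(\beta)$ has the same residue along the curve $g=0$ as $\rho\langle\gamma\rangle$. By Lemma \ref{lem:G}, we have $\rho\langle\gamma\rangle=\{g\}\cup a^*\kappa_A$, where $\{g\}$ is the Kummer class of $g$. Up to sign, the residue is therefore the restriction of $\kappa_A$ to the function field of $A_k$. It is not zero, because multiplication by $\ell$ is a connected cover of $A_k$. Hence $\rho(\beta)\ne0$.

Let $X$ be the henselization of $\A^2_{S'}$ at the generic point of the fibre over $s'$. It receives a map from $\cX$. Since $n\alpha$ vanishes on $X$, the class $n\beta|_X$ is the boundary of a class in $H^{d-1}(X[1/q],M)$. By Lemma \ref{lem:bir}, the image of $n\beta$ in $H^d(G_0(\cX))$ is zero. Thus $n\rho(\beta)=0$. This is impossible, because $\rho(\beta)$ has order $\ell$.
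\end{proof}

\end{document}
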